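\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{\bf The thermistor problem in any dimension\\ with degenerate or unbounded conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We prove global existence and uniqueness for the time-dependent thermistor system, in any space dimension and for arbitrarily large voltages. The electrical conductivity $\sigma$ may decay arbitrarily fast, oscillate down to zero, or be unbounded. The result covers every nonincreasing conductivity, every bounded one with a H\"older continuous derivative, and every nondecreasing one of sublinear growth. If the boundary temperature is prescribed, the temperature is bounded uniformly in time. For a thermally insulated body we also reach linear growth. In that case the problem with $\sigma(s)=(1+s)^p$ is globally solvable for all data if and only if $p\le1$.

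\medskip
\noindent{\bf Key words:} Thermistor problem, Joule heating, degenerate elliptic-parabolic system, global boundedness

\medskip
\noindent{\bf AMS (MOS) subject classification:} 35M33, 35B45, 35B44, 35J70, 80A19

\section{Introduction}

We study the heating of a conductor by an electric current. The body occupies a bounded domain $\Omega\subset\R^N$, $N\ge2$, with smooth boundary. Its state is described by the temperature $\theta\ge0$ and the electric potential $\vp$, which solve
\begin{align}
&\theta_t-\Delta\theta=\sigma(\theta)|\nabla\vp|^2\quad\text{in }\Omega\times(0,\infty),\label{eq1}\\
&\dive(\sigma(\theta)\nabla\vp)=0\quad\text{in }\Omega\times(0,\infty),\label{eq2}\\
&\vp=\vp_D\quad\text{on }\partial\Omega\times(0,\infty),\qquad\theta(\cdot,0)=\theta_0\quad\text{in }\Omega.\label{eq3}
\end{align}
Here $\sigma>0$ is the electrical conductivity. For the temperature we impose on $\partial\Omega$ one of the two conditions
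\[
{\rm(D)}\quad\theta=\theta_D,\qquad\qquad{\rm(N)}\quad\partial_{\bf n}\theta=0,
\]
where ${\bf n}$ is the outward normal. The question is for which $\sigma$ the temperature remains finite, whatever the voltage.

Let us recall the origin of the model and of its difficulty. Ohm's law ${\bf j}=-\sigma(\theta)\nabla\vp$ and conservation of charge give \eqref{eq2}. The energy balance, with Fourier's law and the Joule heat $-{\bf j}\cdot\nabla\vp$, gives \eqref{eq1}. If $H'=1/\sigma$, the two equations combine into
\[
\dive\Big(\sigma(\theta)\nabla\big(H(\theta)+\tfrac12\vp^2\big)\Big)=\theta_t .
\]
For steady states under (D), the maximum principle therefore bounds $\theta$ whenever
\begin{equation}\label{osgood}
\int_0^\infty\frac{\dd s}{\sigma(s)}=\infty,
\end{equation}
see \cite{C1}. This argument is lost in the evolution problem, since $\vp_t$ is not controlled. One still has a bound for $\vp$, but this bound is invariant under parabolic rescaling, as are the equations. Each dyadic scale around a point may thus add an amount of order $\sigma$ to the temperature. These amounts are summable if $\vp$ is H\"older continuous. However, the H\"older estimate requires the uniform ellipticity of \eqref{eq2}, which is not known before $\theta$ is bounded.

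When $\sigma$ lies between two positive constants, the theory is classical: see \cite{C2,AC} for weak solutions and \cite{YL} for H\"older continuous ones. Antontsev and Chipot \cite{AC} showed that blow-up occurs under (N) if $\sigma$ is nondecreasing and \eqref{osgood} fails; see also \cite{La} for one-dimensional models. Bounded conductivities that degenerate at high temperature were studied by Xu. He introduced capacity solutions \cite{X1} and proved exponential integrability of the temperature \cite{X3}. Using Muckenhoupt weights, he obtained bounded temperatures under conditions that amount to uniform continuity of $\log\sigma$, see \cite{X2}. Such conditions allow at most exponential decay, and they exclude oscillating laws like $1+\sin s+e^{-s}$. Oscillating laws with an exponential lower bound were later treated for $N=2$ in \cite{X4}. (We describe the hypotheses of \cite{X2,X4} from memory; our proofs do not use these papers.) To our knowledge, for $N\ge3$ the problem has remained open for faster decay, for oscillating degeneracy, and for unbounded conductivities up to linear growth.

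Our main result concerns all three regimes. We show that the temperature cannot cross a sufficiently long interval on which $\sigma$ is comparable to a constant. The behaviour of $\sigma$ at lower temperatures enters only through the logarithm of its maximum. A separate argument settles the case of linear growth under (N).

The strategy comes from the work of Colli, Krej\v c\'\i, Rocca and Sprekels \cite{CKRS} on a nonlocal phase transition system. They truncate the nonlinearities at a temperature level, and they prove a temperature bound that deteriorates only like a power of the logarithm of that level. A suitable choice of the level then removes the truncation. We follow this scheme, with the logarithm of the conductivity contrast as the loss. Their Moser iteration is replaced by an iteration over scales, because the source in \eqref{eq1} is critical. The exponential weights that we use are in the spirit of \cite{X3}.

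Section~\ref{main} contains the hypotheses and the statements. In Section~\ref{aux} we discuss admissible conductivities and estimate the Joule heat. Section~\ref{exist} introduces the truncated problem and removes the truncation. Linear growth is treated in Section~\ref{linear}.

\section{Main results}\label{main}

The following assumptions are in force throughout the paper.

\begin{hypothesis}[Data]\label{hyp1}
We assume that
\begin{itemize}
\item[\rm(i)] $\sigma:[0,\infty)\to(0,\infty)$ is locally Lipschitz continuous;
\item[\rm(ii)] $\vp_D\in C([0,\infty);C^1(\Ob))$ and $\|\vp_D(t)\|_{C^1(\Ob)}\le V$ for all $t$, with some $V>0$;
\item[\rm(iii)] $\theta_0\in C(\Ob)$ and $\theta_0\ge0$. In case {\rm(D)}, $\theta_D$ is smooth and independent of time, and $\theta_0=\theta_D$ on $\partial\Omega$.
\end{itemize}
\end{hypothesis}

We put $\bar\theta=2+\max\theta_0$. By a \emph{solution on $[0,T]$} we mean a pair $(\theta,\vp)$ such that
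\[
0\le\theta\in C(\Ob\times[0,T])\cap W^{2,1}_q(\Omega\times(\varepsilon,T)),\qquad \vp\in L^\infty(0,T;W^{1,q}(\Omega))
\]
for all $q<\infty$ and $\varepsilon\in(0,T)$. It has to satisfy \eqref{eq1} almost everywhere, \eqref{eq2} weakly at each time, \eqref{eq3}, and (D) or (N). A \emph{global solution} is a solution on every interval $[0,T]$.

\begin{definition}\label{plateau}
Let $\Lambda\ge1$, $K>0$ and $0<\ell<M$. Put
\[
m=\min_{[M-\ell,M]}\sigma,\qquad\sigma^*=\max_{[0,M]}\sigma .
\]
The interval $[M-\ell,M]$ is a \emph{$(\Lambda,K)$-plateau} if
\begin{equation}\label{plat}
\sigma\le\Lambda m\ \text{ on }[M-\ell,M]\qquad\text{and}\qquad \ell\ge Km\log\Big(2+\frac{\sigma^*}{m}\Big).
\end{equation}
\end{definition}

\begin{theorem}[Upper bound]\label{thbound}
Let $\Lambda\ge1$ and $T>0$. There is a constant $K$ with the following property. If $[M-\ell,M]$ is a $(\Lambda,K)$-plateau and $M-\ell\ge2\bar\theta$, then there is a unique solution on $[0,T]$, and
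\[
\theta<M\quad\text{in }\Ob\times[0,T].
\]
The constant $K$ depends only on $\Omega$, $V$, $\Lambda$ in case {\rm(D)}, and only on $\Omega$, $V$, $\Lambda$, $T$ in case {\rm(N)}.
\end{theorem}

\begin{hypothesis}[Conductivity]\label{hyp2}
There is $\Lambda\ge1$ such that, for every $K>0$, the function $\sigma$ has $(\Lambda,K)$-plateaus with $M-\ell$ arbitrarily large.
\end{hypothesis}

\begin{theorem}[Existence]\label{thexi}
Let Hypothesis~\ref{hyp2} hold. Then, under either boundary condition, there is a unique global solution. In case {\rm(D)}, $\theta$ is bounded on $\Omega\times(0,\infty)$.
\end{theorem}

\begin{remark}
Proposition~\ref{examples} below shows that Hypothesis~\ref{hyp2} holds for every nonincreasing $\sigma$, and it gives further classes. Admissible laws include $e^{-s^2}$, $\exp(-e^s)$, $1+\sin s+e^{-s^2}$, and $(1+s)/\log(2+s)$. The hypothesis is preserved when $\sigma$ is multiplied by a function lying between two positive constants.
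\end{remark}

Linear laws do not satisfy Hypothesis~\ref{hyp2}. They are the subject of our last theorem.

\begin{theorem}[Linear growth]\label{thlin}
Consider case {\rm(N)}, and suppose that
\begin{equation}\label{lin}
L^{-1}(1+s)\le\sigma(s)\le L(1+s)\quad\text{for all }s\ge0,
\end{equation}
with some $L\ge1$. Then there is a unique global solution.
\end{theorem}

\begin{corollary}\label{cor}
In case {\rm(N)}, there is a unique global solution for every monotone $\sigma$ with $\sigma(s)=O(s)$ as $s\to\infty$. For $\sigma(s)=(1+s)^p$, $p\in\R$, a global solution exists for all data if and only if $p\le1$.
\end{corollary}

The necessity of $p\le1$ is the blow-up result of \cite{AC}.

\section{Conductivities and the Joule heat}\label{aux}

\paragraph{Examples of functions complying with Hypothesis~\ref{hyp2}.}

\begin{proposition}\label{examples}
Hypothesis~\ref{hyp2} holds in each of the following cases:
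\begin{itemize}
\item[\rm(a)] $\sigma$ is nonincreasing;
\item[\rm(b)] $\sigma$ is nondecreasing and $\liminf_{s\to\infty}\sigma(s)/s=0$;
\item[\rm(c)] $\sigma$ is bounded and $\sigma'$ is uniformly H\"older continuous;
\item[\rm(d)] $\sigma$ is bounded and $\log\sigma$ is uniformly continuous.
\end{itemize}
\end{proposition}

\begin{proof}
If $\sigma$ lies between two positive constants, then every sufficiently long interval is a plateau. We exclude this case below.

(a) For large $j$, let $s_j$ be the first point at which $\sigma=2^{-j}$. Then $s_j\to\infty$. Suppose that, for some $K$, only finitely many of the intervals $[s_j,s_{j+1}]$ are $(2,K)$-plateaus. Then $s_{j+1}-s_j\le Cj2^{-j}$, which contradicts $s_j\to\infty$.

(b) For large $j$, let $s_j$ be the first point at which $\sigma=2^j$. On $[s_j,s_{j+1}]$ we have $m=2^j$ and $\sigma^*=2m$. If only finitely many of these intervals are $(2,K)$-plateaus, then $s_{j+1}-s_j\le C2^j$, and hence $s_{j+1}\le C2^j$. This gives $\sigma(s)\ge s/C$ for all large $s$, contrary to the assumption.

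(c) Take $s_j\to\infty$ with $\varepsilon_j=\sigma(s_j)\to0$. Let $\beta$ be the H\"older exponent of $\sigma'$, and put $h_j=\varepsilon_j^{1/(1+\beta)}$. From
\[
0<\sigma(s_j\pm h_j)\le\varepsilon_j\pm\sigma'(s_j)h_j+Ch_j^{1+\beta}
\]
we get $|\sigma'(s_j)|h_j\le C\varepsilon_j$. Hence $|\sigma(s)-\varepsilon_j|\le\varepsilon_j/2$ for $|s-s_j|\le ch_j$, with $c>0$ independent of $j$. Since $h_j/(\varepsilon_j|\log\varepsilon_j|)\to\infty$, these intervals are $(3,K)$-plateaus for large $j$.

(d) The same argument applies, with intervals of fixed length.
\end{proof}

\paragraph{Heat kernels.}
In case (D), let $X=\R^N$ and let $G$ be the Gauss kernel. In case (N), let $X=\Omega$ and let $G$ be the Neumann heat kernel. Fix $\tau_*\ge1$. For $0<s\le2\tau_*$ and $x,y\in\overline X$ we have $\int_XG(x,y,s)\dd y=1$ and
\begin{equation}\label{gauss}
C^{-1}s^{-N/2}e^{-C|x-y|^2/s}\le G(x,y,s)\le Cs^{-N/2}e^{-|x-y|^2/(Cs)},
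\end{equation}
where $C$ depends only on $\Omega$ and $\tau_*$; see \cite{GS} for case (N). Given $x_0\in\Ob$, we write $g(x,s)=G(x_0,x,s)$.

\begin{lemma}\label{fisher}
Let $0<\tau\le\tau_*$ and $b(x)=1+|x-x_0|^2/\tau$. Then
\[
\int_\tau^{2\tau}\!\!\int_Xb\,\Big(\frac{|\nabla g|^2}{g}+\frac gs\Big)\dd x\dd s\le C .
\]
\end{lemma}

\begin{proof}
The term containing $g/s$ is bounded by \eqref{gauss}. Put $h=\log(\tau^{N/2}g)$. Since $|\nabla b|^2\le4b/\tau$, the heat equation gives
\begin{align*}
\frac{\mathrm d}{\mathrm ds}\int_Xbgh\dd x&=-\int_Xb\frac{|\nabla g|^2}{g}\dd x-\int_X(1+h)\nabla b\cdot\nabla g\dd x\\
&\le-\frac12\int_Xb\frac{|\nabla g|^2}{g}\dd x+\frac2\tau\int_Xg(1+h)^2\dd x .
\end{align*}
For $s\in[\tau,2\tau]$, \eqref{gauss} yields $|h|\le Cb$ and $\int_Xgb^2\dd x\le C$. It remains to integrate in $s$.
\end{proof}

\paragraph{Properties of the potential.}
Let $(\theta,\vp)$ be a solution, and fix a time $t$. The maximum principle gives $|\vp|\le V$.

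We use the De Giorgi--Nash estimate up to the boundary in the following form \cite[Thms.~8.22, 8.27, 8.29]{GT}. Let $x_0\in\Ob$ and $0<r^2\le\tau_*$. Suppose that the supremum of $\sigma(\theta(\cdot,t))$ over $\Omega\cap B_r(x_0)$ is at most $\Lambda$ times its infimum. Then
\begin{equation}\label{holder}
|\vp(x,t)-\vp(x_0,t)|\le C_0\Big(\frac{|x-x_0|}{r}\Big)^{\gamma}\quad\text{for all }x\in\Ob,
\end{equation}
where $\gamma\in(0,1)$ and $C_0$ depend only on $\Omega$, $V$, $\Lambda$, $\tau_*$. For $|x-x_0|\ge r/2$, this is just a consequence of $|\vp|\le V$.

Next, let $\eta>0$ and $\psi$ be Lipschitz continuous on $\Ob$, with $\psi=\vp_D(t)$ on $\partial\Omega$. Testing \eqref{eq2} by $\eta(\vp-\psi)$ and using Young's inequality, we obtain
\begin{equation}\label{cacc}
\int_\Omega\sigma(\theta)\eta|\nabla\vp|^2\dd x\le2\int_\Omega\sigma(\theta)\Big(\eta|\nabla\psi|^2+(\vp-\psi)^2\frac{|\nabla\eta|^2}{\eta}\Big)\dd x .
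\end{equation}

\paragraph{Estimate for the Joule heat.}
Put $\lambda=1/(64V^2)$, and
\[
\Phi(z)=z^\gamma\ \text{ for }0<z\le1,\qquad\Phi(z)=1+\log z\ \text{ for }z\ge1 .
\]

\begin{proposition}\label{joule}
Let $(\theta,\vp)$ be a solution on $[0,t_0]$, and let $x_0\in\Ob$ and $0<r^2\le\tau_*$. Suppose that \eqref{holder} holds for all $t\in[0,t_0]$ with $t>t_0-r^2$. Let $w$ be positive, nondecreasing and locally Lipschitz continuous, with
\begin{equation}\label{wcond}
\sigma w'\le\lambda w\quad\text{a.e.}
\end{equation}
Let $W$ be an upper bound for $\sigma(\theta)w(\theta)$ on $\Omega\times[0,t_0]$, and put
\[
I(s)=\int_\Omega g(x,s)\big[w(\theta)\sigma(\theta)|\nabla\vp|^2-w'(\theta)|\nabla\theta|^2\big](x,t_0-s)\dd x .
\]
Then
\begin{equation}\label{joulest}
\int_0^\tau I(s)^+\dd s\le CW\,\Phi(\tau/r^2)\quad\text{for }0<\tau\le\min\{t_0,\tau_*\},
\end{equation}
where $C$ depends only on $\Omega$, $V$, $\tau_*$, $C_0$, $\gamma$.
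\end{proposition}

\begin{proof}
Fix $s$ and work at time $t_0-s$. Define
\[
E(x,s)=\Big(\frac{|x-x_0|+\sqrt s}{r}\Big)^\gamma\ \text{ if }s<r^2,\qquad E(x,s)=1\ \text{ if }s\ge r^2 .
\]
We claim that there is a Lipschitz function $\psi$, equal to $\vp_D$ on $\partial\Omega$, such that
\begin{equation}\label{psi}
|\vp-\psi|\le4V,\qquad|\vp-\psi|+\sqrt s\,|\nabla\psi|\le CE .
\end{equation}
Since $r$ and $s$ are bounded, we always have $\sqrt s\,|\nabla\vp_D|\le CE$. For $s\ge r^2$ we can thus take $\psi=\vp_D$.

Let $s<r^2$, and put $\chi=\vp-\vp_D$ and $d=\dist(x_0,\partial\Omega)$. The function $\chi$ satisfies \eqref{holder} with another constant, and it vanishes on $\partial\Omega$. Hence $|\chi(x_0)|\le C(d/r)^\gamma$. If $d\le\sqrt s$, the choice $\psi=\vp_D$ works again. If $d>\sqrt s$, we take
\[
\psi=\vp_D+\chi(x_0)\zeta,\qquad\zeta(x)=\min\{1,2\dist(x,\partial\Omega)/d\}.
\]
Where $\zeta<1$, we have $|x-x_0|\ge d/2$, and so $|\chi(x_0)|\le CE(x,s)$. Moreover, $\sqrt s\,|\nabla\zeta|\le2$. This proves \eqref{psi}.

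Now apply \eqref{cacc} with $\eta=g\,w(\theta)$, which is Lipschitz continuous for a.e.\ $s$. We have
\[
\frac{|\nabla\eta|^2}{\eta}\le2w\frac{|\nabla g|^2}{g}+2g\frac{w'^2}{w}|\nabla\theta|^2 .
\]
By \eqref{wcond} and \eqref{psi},
\[
4\sigma(\vp-\psi)^2\frac{w'^2}{w}\le64V^2\lambda w'=w'.
\]
Thus the term containing $\nabla\theta$ is absorbed by the negative term in $I$, and
\[
I(s)\le CW\int_XE^2\Big(\frac{|\nabla g|^2}{g}+\frac gs\Big)\dd x .
\]
For $s\in[s_0,2s_0]$ we have
\[
E^2\le C\min\{1,(s_0/r^2)^\gamma\}\big(1+|x-x_0|^2/s_0\big).
\]
By Lemma~\ref{fisher}, the integral of $I^+$ over $[s_0,2s_0]$ is at most $CW\min\{1,(s_0/r^2)^\gamma\}$. Summation over $s_0=2^{-i}\tau$, $i\ge1$, gives \eqref{joulest}.
\end{proof}

\section{Existence of solutions}\label{exist}

\subsection{Approximation}

For $M>0$, let {\sc Problem (P)$_M$} be our problem with $\sigma(s)$ replaced by $\sigma(\min\{s,M\})$. The next result is essentially known, cf.\ \cite{YL}. We include a proof for our class of solutions.

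\begin{lemma}\label{trunc}
{\sc Problem (P)$_M$} has a unique global solution.
\end{lemma}

\begin{proof}
In this proof $\sigma$ denotes the truncated function, extended by $\sigma(0)$ to negative arguments. Fix $q>N$. For positive $a\in C(\Ob)$, the operator $\dive(a\nabla\,\cdot\,)$ is an isomorphism from $W^{1,q}_0(\Omega)$ onto $W^{-1,q}(\Omega)$, see \cite{AQ}. Its inverse is a locally Lipschitz function of $a\in C(\Ob)$. Hence $\theta\mapsto\sigma(\theta)|\nabla\vp|^2$ is Lipschitz continuous from a neighbourhood of $\theta_0$ in $C(\Ob)$ into $L^{q/2}(\Omega)$, uniformly in time.

The heat semigroup maps $L^{q/2}(\Omega)$ into $C(\Ob)$ with norm at most $Ct^{-N/q}$ for $t\le1$. The contraction principle, applied to Duhamel's formula, therefore gives a unique continuous solution on a maximal interval $[0,T_{\max})$. It is nonnegative, because the source is. On compact time intervals its range is compact in $C(\Ob)$, so $\nabla\vp$ is bounded in every $L^q(\Omega)$. Parabolic $L^q$ theory \cite[Ch.~IV]{LSU} then gives the required regularity.

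Suppose that $T_{\max}<\infty$. The truncated equation \eqref{eq2} is uniformly elliptic, so \eqref{holder} holds with $r=1$ at all points and times. We apply Proposition~\ref{joule} with $w=1$, noting that the Dirichlet heat kernel is dominated by the Gauss kernel. It follows that, on $[T_{\max}-\delta,T_{\max})$, the function $\theta$ differs by at most $C\delta^\gamma$ from the solution of the heat equation with the same boundary condition and initial value $\theta(T_{\max}-\delta)$. Hence $\theta(t)$ converges in $C(\Ob)$ as $t\uparrow T_{\max}$. The solution can then be continued, which is a contradiction.
\end{proof}

Any two solutions of the original problem on $[0,T]$ solve {\sc Problem (P)$_M$} for large $M$. This proves all our uniqueness statements.

\subsection{A priori estimates}

Let $[M-\ell,M]$ be as in Theorem~\ref{thbound}, with $K\ge2\Lambda/\lambda$, and let $(\theta,\vp)$ solve {\sc Problem (P)$_M$}. We have to show that $\theta<M$ on $[0,T]$ if $K$ is large. Assume instead that $\theta$ first reaches the value $M$ at a point $(x_0,t_0)$ with $t_0\le T$. On $[0,t_0]$ the pair solves the original problem. Put
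\[
\begin{array}{lll}
R=\min\{\sqrt{t_0},\dist(x_0,\partial\Omega)\},&\tau_*=1+8(\diam\Omega)^2&\text{in case (D)},\\[1mm]
R=\sqrt{t_0},&\tau_*=1+8T&\text{in case (N)}.
\end{array}
\]
In the rest of this section, $C$, $C_1$, $c$ denote positive constants that depend only on $\Omega$, $V$, $\Lambda$, $\tau_*$. In particular, they do not depend on $\sigma$, $M$, $\ell$ or $K$.

We extend $\theta$ by zero from $\Ob\times[0,t_0]$ to $\overline X\times(-\infty,t_0]$, and put $Z=M-\theta$. Then $0\le Z\le M$. For $0<\rho\le R$ let
\[
Q(\rho)=\{x\in\Ob:|x-x_0|\le\rho\}\times[t_0-\rho^2,t_0].
\]
We have $Z(x_0,t_0)=0$. On the other hand, $Z>\ell$ at $t=0$ and, in case (D), on $\partial\Omega$. By continuity, there is a smallest $r\in(0,R)$ such that $\max_{Q(r)}Z\ge\ell/2$. On $Q(\rho)$ with $\rho<r$, the temperature lies in the plateau. Hence \eqref{holder} holds for $t_0-r^2<t\le t_0$.

Put $r_j=2^jr$, and let $J\ge0$ be the largest integer with $r_J<R$. Define
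\[
S_j=\max_{Q(r_j)}Z\quad\text{for }0\le j\le J .
\]
By construction,
\begin{equation}\label{S0}
S_0\ge\ell/2 .
\end{equation}

\paragraph{Estimate for the averages of $Z$.}
Let $w$ be as in Proposition~\ref{joule}, and constant on $[0,\bar\theta]$. Put
\[
F(z)=\int_0^zw(\xi)\min\{1,(\xi-\bar\theta+1)^+\}\dd\xi .
\]
Then $0\le F'\le w$ and $F''\ge w'$. Moreover, $F(\theta)$ vanishes near $t=0$ and, in case (D), near $\partial\Omega$. Consider
\[
A(s)=\int_Xg(x,s)\big(F(M)-F(\theta(x,t_0-s))\big)\dd x .
\]
We have $A(0+)=0$, and $A$ is constant for $s\ge t_0$. For a.e.\ $s<t_0$, we use \eqref{eq1} and integrate by parts. There are no boundary terms, and we find
\[
A'(s)=\int_\Omega g\,\big[F'(\theta)\sigma(\theta)|\nabla\vp|^2-F''(\theta)|\nabla\theta|^2\big]\dd x\le I(s).
\]
Since $2r_{J+1}^2\le8R^2\le\tau_*$, Proposition~\ref{joule} yields
\begin{equation}\label{A}
A(2r_j^2)\le CW(j+1)\quad\text{for }0\le j\le J+1 .
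\end{equation}

We use \eqref{A} with two weights, and abbreviate
\[
g_j=g(\cdot,2r_j^2),\qquad Z_j=Z(\cdot,t_0-2r_j^2).
\]
First take $w=1$ and $W=\sigma^*$. Since $M\ge2\bar\theta$, we have
\[
F(M)-F(\theta)\ge M-\max\{\theta,\bar\theta\}\ge Z/2 .
\]
Therefore,
\begin{equation}\label{av1}
\int_Xg_jZ_j\dd x\le C\sigma^*(j+1)\quad\text{for }0\le j\le J+1 .
\end{equation}
Next take $w(z)=1$ for $z\ge M-\ell/2$, and
\[
w(z)=\exp\Big(-\lambda\int_{\max\{z,\bar\theta\}}^{M-\ell/2}\frac{\dd\xi}{\sigma(\xi)}\Big)\quad\text{for }z\le M-\ell/2 .
\]
This weight satisfies \eqref{wcond}. On the plateau we have $\sigma w\le\Lambda m$. Below the plateau, \eqref{plat} and $K\ge2\Lambda/\lambda$ give
\[
\sigma w\le\sigma^*\exp\Big(-\frac{\lambda\ell}{2\Lambda m}\Big)\le m .
\]
We may thus take $W=\Lambda m$. Since $F'=1$ on $[M-\ell/2,M]$, we obtain
\begin{equation}\label{av2}
\int_Xg_j\min\{Z_j,\ell/2\}\dd x\le Cm(j+1)\quad\text{for }0\le j\le J+1 .
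\end{equation}

\paragraph{Estimate for the number of scales.}
We claim that the integral of $g_{J+1}$ over the set $\{Z_{J+1}=M\}$ is at least $c$. Recall that $R\le r_{J+1}<2R$. If $R=\sqrt{t_0}$, this set is all of $X$. Otherwise we are in case (D), and the set contains $B_{2R}(x_0)\setminus\Ob$. The latter has measure at least $cR^N$, and $g_{J+1}\ge cR^{-N}$ on it. This proves the claim. Hence \eqref{av1} and \eqref{av2} imply
\begin{equation}\label{J}
M\le C\sigma^*(J+2),\qquad\ell\le Cm(J+2).
\end{equation}

\subsection{Upper bound on $\theta$}

\paragraph{From averages to pointwise bounds.}
Here we use the sign of the Joule heat, which makes $Z$ a subsolution of the heat equation.

\begin{lemma}\label{sub}
There is an integer $k\ge2$, depending only on $\Omega$ and $\tau_*$, such that
\begin{equation}\label{subest}
S_j\le C\int_{\Omega\cap B_{r_{j+k}}(x_0)}g_jZ_j\dd x+\frac14S_{j+k}\quad\text{for }0\le j\le J-k .
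\end{equation}
\end{lemma}

\begin{proof}
Write $\rho=r_j$, $t_1=t_0-2\rho^2$, $B=B_{2^k\rho}(x_0)$, $B'=B_{2^{k-1}\rho}(x_0)$ and $S=S_{j+k}$. Since $2^k\rho<R$, we have $t_1>0$, and $\overline B\subset\Omega$ in case (D). For $t_1<t\le t_0$ put
\[
U(x,t)=\int_{\Omega\cap B}G(x,y,t-t_1)Z_j(y)\dd y+2S\int_{X\setminus B'}G(x,y,t-t_1)\dd y .
\]
By \eqref{gauss}, we can fix $k$ so large that the last integral is at least $1/2$ for $x\in\Ob\cap\partial B$, and at most $1/8$ for $|x-x_0|\le\rho$.

Then $U\ge S\ge Z$ on $\Ob\cap\partial B$. The initial value of $U$ dominates $Z_j$ on $\Omega\cap B$. In case (N), both functions satisfy the Neumann condition. We test the inequality $(\partial_t-\Delta)(Z-U)\le0$ by $(Z-U)^+$ on $\Omega\cap B$, and conclude that $Z\le U$ there.

Finally, let $(x,t)\in Q(\rho)$, so that $\rho^2\le t-t_1\le2\rho^2$. For $y\in\Omega\cap B$, \eqref{gauss} gives $G(x,y,t-t_1)\le C\rho^{-N}\le Cg_j(y)$, where the last constant depends on $k$. This proves \eqref{subest}.
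\end{proof}

\paragraph{A rough bound.}
By \eqref{av1} and \eqref{subest},
\[
S_j\le C\sigma^*(j+k)+\tfrac14S_{j+k}\quad\text{for }0\le j\le J-k .
\]
For the remaining indices $j\le J$, \eqref{J} gives $S_j\le M\le C\sigma^*(j+k)$. Since $(j+2k)/4\le(j+k)/2$, downward induction yields
\begin{equation}\label{rough}
S_j\le C\sigma^*(j+k)\quad\text{for }0\le j\le J .
\end{equation}

\paragraph{Iteration over logarithmically many scales.}
On $Q(r_{j+k})$ we have
\[
Z\le\min\{Z,\ell/2\}\Big(1+\frac{2S_{j+k}}{\ell}\Big).
\]
Hence \eqref{av2} and \eqref{subest} give
\begin{equation}\label{fine}
S_j\le C_1m(j+1)+\Big(\frac14+\frac{2C_1m(j+1)}{\ell}\Big)S_{j+k}\quad\text{for }0\le j\le J-k .
\end{equation}
Let $n$ be the smallest integer with $2^n\ge(2+\sigma^*/m)^2$. Then $n\le4\log(2+\sigma^*/m)$, so \eqref{plat} implies
\begin{equation}\label{ell}
\ell\ge Kmn/4 .
\end{equation}
If $K$ is large in terms of $C$, $C_1$ and $k$, this has two consequences. First, $J\ge nk$ by \eqref{J}. Second, the coefficient of $S_{j+k}$ in \eqref{fine} is at most $1/2$ for $j\le nk$.

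We apply \eqref{fine} for $j=0,k,\dots,(n-1)k$, and then \eqref{rough} for $j=nk$. Since $\sigma^*\le2^{n/2}m$, the result is
\begin{equation}\label{final}
S_0\le C_1m\sum_{i=0}^{n-1}2^{-i}(ik+1)+C\,2^{-n}\sigma^*(n+1)k\le Cm .
\end{equation}

\subsection{Conclusion of the existence proof}

Inequalities \eqref{S0}, \eqref{ell} and \eqref{final} give $K\le C$. This is a contradiction if $K$ was chosen large enough in terms of $\Omega$, $V$, $\Lambda$, $\tau_*$. Thus the solution of {\sc Problem (P)$_M$} stays below $M$ on $[0,T]$, and it solves the original problem there. In case (D), $\tau_*$ does not depend on $T$. Theorem~\ref{thbound} is proved.

Under Hypothesis~\ref{hyp2}, a suitable plateau exists for every $T$. In case (D), the same plateau serves for all $T$. This proves Theorem~\ref{thexi}.\qed

\section{Linear growth}\label{linear}

We now prove Theorem~\ref{thlin}. Fix $T>0$ and $M>\bar\theta$. Let $(\theta,\vp)$ solve {\sc Problem (P)$_M$}, and let $[0,T_1]$ be the largest initial subinterval of $[0,T]$ on which $\theta\le M$. We work on this interval and put $u=1+\theta$. It suffices to bound $u$ independently of $M$. In this section, constants depend only on $\Omega$, $V$, $L$, $T$ and $\max\theta_0$.

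We show that $u(\cdot,t)$ is a Muckenhoupt weight, uniformly in $t$. Fix $\rho_0\in(0,1/2)$ so small that the distance to $\partial\Omega$ is smooth in the closed inner collar of width $\rho_0$, and that the reflection across $\partial\Omega$ is bi-Lipschitz on this collar.

\paragraph{Estimate for the local heat content.}
Let $\zeta$ be smooth and nondecreasing, with $\zeta(z)=z$ near $0$ and $\zeta$ constant for $z\ge1$. For $x_0\in\Ob$ and $0<\rho\le\rho_0$ put
\[
\eta(x)=\Big(1+\frac{|x-x_0|^2}{\rho^2}\Big)^{-(N+1)/2}\exp\Big(-(N+1)\,\zeta\Big(\frac{\dist(x,\partial\Omega)}{\rho}\Big)\Big).
\]
The exponential factor lies between two positive constants, and it ensures that $\partial_{\bf n}\eta\ge0$. Moreover, $\rho|\nabla\eta|+\rho^2|\Delta\eta|\le C\eta$. By \eqref{lin} and \eqref{cacc} with $\psi=\vp_D$,
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega u\eta\dd x\le\int_\Omega u\Delta\eta\dd x+\int_\Omega\sigma(\theta)\eta|\nabla\vp|^2\dd x\le\frac C{\rho^2}\int_\Omega u\eta\dd x .
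\]
Hence
\begin{equation}\label{local}
\int_\Omega u(s)\eta\dd x\le C\int_\Omega u(s')\eta\dd x\quad\text{for }0\le s'\le s\le s'+2\rho^2 .
\end{equation}
The same computation with $\eta=1$ gives
\begin{equation}\label{mass}
\int_\Omega u(t)\dd x\le C .
\end{equation}

\paragraph{Estimate for the maximal function.}
We claim that
\begin{equation}\label{A1}
\int_{\Omega\cap B_\rho(x_0)}u(y,t)\dd y\le C\rho^Nu(x_0,t)\quad\text{for all }x_0\in\Ob,\ \rho>0,\ t\in[0,T_1].
\end{equation}
Fix $(x_0,t)$, and put
\[
a(\rho,s)=\rho^{-N}\int_{\Omega\cap B_\rho(x_0)}u(y,s)\dd y .
\]
Let $\mathcal A$ be the supremum of $a(\rho,s)$ over all $\rho>0$ and $(t-\rho^2)^+\le s\le t$. It is finite, since $u\le1+M$. Consider such a pair $(\rho,s)$.

If $\rho\ge\rho_0$, then $a(\rho,s)\le C$ by \eqref{mass}. If $\rho<\rho_0$ and $t\le2\rho^2$, then $a(\rho,s)\le C$ by \eqref{local} with $s'=0$. In the remaining case we take $s'=t-2\rho^2$. From \eqref{local} and the decay of $\eta$ we get
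\[
a(\rho,s)\le C\sum_{i\ge1}2^{-i}a(2^i\rho,s').
\]
Each pair $(2^i\rho,s')$ is admissible in the definition of $\mathcal A$. We can therefore fix $i_0$, depending only on the data, such that the terms with $i>i_0$ contribute at most $\mathcal A/2$. For $i\le i_0$ we use \eqref{gauss} and the fact that $u$ is a supersolution of the heat equation:
\[
a(2^i\rho,s')\le C\int_\Omega G(x_0,y,2\rho^2)u(y,s')\dd y\le Cu(x_0,t).
\]
Since $u\ge1$, the three cases together give $\mathcal A\le Cu(x_0,t)+\mathcal A/2$. This proves \eqref{A1}.

\paragraph{H\"older continuity of the potential.}
Fix $t$ and omit it from the notation. With $d(x)=\dist(x,\Omega)$, we extend $u$ to $\R^N$ by
\[
\omega(x)=\min\{u(y):y\in\Ob,\ |y-x|\le3d(x)\}.
\]
The set in this definition has measure at least $c\min\{d(x),1\}^N$. We bound the minimum by the mean value, and use \eqref{mass}, \eqref{A1} and $u\ge1$. This gives
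\begin{equation}\label{omega}
\omega(x)\le C\ \text{ if }d(x)\ge\rho_0,\qquad\omega(x)\le Cu(y)\ \text{ if }y\in\Ob,\ |y-x|\le12d(x).
\end{equation}
Let us check that $\omega$ is an $A_1$ weight, that is,
\begin{equation}\label{A1ext}
\int_B\omega\dd x\le C|B|\inf_B\omega\quad\text{for every ball }B=B_\rho(z)\subset\R^N .
\end{equation}
If $d(z)\ge2\rho$, then $3d(x')+|x-x'|\le12d(x)$ for all $x,x'\in B$. Hence $\omega(x)\le C\omega(x')$ by \eqref{omega}, and \eqref{A1ext} follows.

If $d(z)<2\rho$, let $\mu$ be the minimum of $u$ on $\Ob\cap\overline B_{10\rho}(z)$. Then $\omega\ge\mu\ge1$ on $B$. For $0<d(x)<\rho_0$ we have $\omega(x)\le u(x^*)$, where $x^*$ is the reflection of $x$ across $\partial\Omega$. Together with \eqref{omega} and \eqref{A1}, this yields
\[
\int_B\omega\dd x\le C\int_{\Omega\cap B_{10\rho}(z)}u\dd x+C|B|\le C\rho^N\mu .
\]
Thus \eqref{A1ext} holds. In particular, $\omega$ belongs to the Muckenhoupt class $A_2$, with a constant that depends only on the data.

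We now use the theorem of Fabes, Kenig and Serapioni \cite[Sects.~2.3, 2.4]{FKS}; see also \cite[Ch.~6]{HKM}. Let $\omega\in A_2(\R^N)$, and let $L^{-1}\omega\le a\le L\omega$ in a smooth bounded domain $\Omega$. Then the weak solution of $\dive(a\nabla\vp)=0$ with boundary values $\vp_D\in C^1(\Ob)$ satisfies
\[
\|\vp\|_{C^\gamma(\Ob)}\le C\|\vp_D\|_{C^1(\Ob)},
\]
where $\gamma\in(0,1)$ and $C$ depend only on $\Omega$, $L$ and the $A_2$ constant of $\omega$. By \eqref{lin}, this applies to $a=\sigma(\theta)$. Hence \eqref{holder} holds with $r=1$ at all points and times, with constants independent of $M$.

\paragraph{Upper bound for $\theta$.}
Let $\mathcal M(t)$ be the maximum of $u$ on $\Ob\times[0,t]$. We use Duhamel's formula and Proposition~\ref{joule} with $w=1$, $r=1$ and $W=L\mathcal M(t)$. For $0<\delta\le1$ they give
\[
\mathcal M(t)\le\mathcal M((t-\delta)^+)+C\delta^\gamma\mathcal M(t).
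\]
Choose $\delta$ such that $C\delta^\gamma\le1/2$. Then $\mathcal M(T_1)\le2^{1+T/\delta}\mathcal M(0)$, independently of $M$. For large $M$ the truncation level is never reached, and $T_1=T$. Theorem~\ref{thlin} is proved.\qed

\paragraph{Proof of Corollary~\ref{cor}.}
A monotone $\sigma$ with $\sigma(s)=O(s)$ either falls under Proposition~\ref{examples}(a) or (b), or satisfies \eqref{lin}. Existence thus follows from Theorems~\ref{thexi} and~\ref{thlin}.

For completeness, we recall the blow-up argument of \cite{AC} for $\sigma(s)=(1+s)^p$ with $p>1$. Let $\vp_D$ be independent of time and nonconstant on $\partial\Omega$. Then $\int_\Omega|\nabla\vp|^2\dd x\ge c>0$, and
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\int_\theta^\infty\frac{\dd s}{\sigma(s)}\dd x=-\int_\Omega\frac{\sigma'(\theta)}{\sigma(\theta)^2}|\nabla\theta|^2\dd x-\int_\Omega|\nabla\vp|^2\dd x\le-c .
\]
The differentiated quantity is positive, so the solution cannot be global.\qed

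\begin{remark}
Three questions are not answered here. First, we do not know whether \eqref{osgood} suffices for all monotone conductivities when $N\ge3$; a law such as $(1+s)\log(2+s)$ lies between Corollary~\ref{cor} and the blow-up result of \cite{AC}. Second, Theorem~\ref{thlin} is proved only under (N), because we use the lower bound in \eqref{gauss} up to the boundary. Third, bounded conductivities that oscillate too abruptly to satisfy Hypothesis~\ref{hyp2} are not covered.
\end{remark}

\end{document}
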